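\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\half}{\tfrac12}

\title[Sharp Width Bounds for Billiard Trajectories]
{Sharp Width Bounds for Closed Billiard Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K\subset\R^n$, $n\geq2$, be a convex body of minimal width $w(K)$, and let
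$\xi(K)$ be the length of its shortest closed billiard trajectory. We prove that
$\xi(K)=2w(K)$ whenever $K$ has constant width, and that only trajectories of
period two have this length. For an arbitrary convex body we show that
\[
 \xi(K)\geq\sqrt3\,w(K),
\]
with a constant that is optimal in every dimension. Both statements were
previously known in the plane. The proof combines a closure
identity with averaging over antipodal cuts, in the spirit of Suragan's work on the Ovals
problem. As an application, we extend the covering theorem of Bezdek and Connelly
to all dimensions: every closed curve of length $2$ can be translated into every
body of constant width $1$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $K\subset\R^n$, $n\geq2$, be a convex body, that is, a compact convex set with
interior points. Its support function and its minimal width are
\[
 h_K(v):=\max_{x\in K}x\cdot v,
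 \qquad
 w(K):=\min_{|u|=1}\bigl(h_K(u)+h_K(-u)\bigr).
\]
The body has \emph{constant width} if the minimum is attained at every unit vector
$u$. A \emph{closed billiard trajectory} of period $N\geq2$ is a closed polygon
with vertices $q_1,\ldots,q_N\in\partial K$, indexed modulo $N$ and with
$q_{j+1}\neq q_j$, whose directions $T_j:=(q_{j+1}-q_j)/|q_{j+1}-q_j|$ satisfy
\begin{equation}\label{eq:reflection}
 T_{j-1}\neq T_j,
 \qquad
 h_K(T_{j-1}-T_j)=q_j\cdot(T_{j-1}-T_j).
\end{equation}
Thus $T_{j-1}-T_j$ is an outer normal of $K$ at $q_j$. At a smooth boundary point
this is the usual law of reflection. Let $\xi(K)$ be the infimum of the lengths of
all closed billiard trajectories in $K$. A double normal of length $w(K)$,
traversed back and forth, shows that
\begin{equation}\label{eq:upper}
 \xi(K)\leq2w(K).
\end{equation}
Zelditch asked which convex bodies have shortest trajectories of period two; see
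\cite{BezdekBezdek2009}. Bodies of constant width are a basic test case, since
each of their normals is a double normal. We answer the question for these bodies
in every dimension, and we determine how far \eqref{eq:upper} can be from equality
for a general convex body.

The problem is closely tied to covering curves by translates. It is classical that
a closed curve of length $2$ lies in a ball of diameter $1$; see
\cite{Nitsche1971}. In 1989, Bezdek and Connelly proved that, in the plane, the
disk may be replaced by any body of constant width $1$ \cite{BezdekConnelly1989}.
This gives equality in \eqref{eq:upper} for planar bodies of constant width.
Ghomi showed in all dimensions that $\xi(K)$ is at least four times the inradius,
which answers the question for centrally symmetric bodies \cite{Ghomi2004}. For
bodies of constant width, his estimate and Jung's theorem yield
\begin{equation}\label{eq:Ghomi}
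 \xi(K)\geq4\left(1-\sqrt{\frac{n}{2n+2}}\right)w(K),
\end{equation}
where the constant is $1.55\ldots$ for $n=3$ and decreases to $1.17\ldots$.
D.~Bezdek and K.~Bezdek proved that a shortest trajectory exists and has period at
most $n+1$. They also showed that the period is two in every \emph{fat
disk-polygon}, an intersection of finitely many disks of radius $\rho$ whose
centers are at mutual distances at most $\rho$ \cite{BezdekBezdek2009}. For
arbitrary planar bodies the sharp bound is $\xi(K)\geq\sqrt3\,w(K)$; see
\cite{Balitskiy2016}. In higher dimensions, an estimate of Akopyan, Karasev, and
Petrov for general norms gives $\xi(K)\geq(1+\frac1n)w(K)$
\cite{AkopyanKarasevPetrov2019}. In the plane only segments and triangles have to
be examined, and this reduction is lost for $n\geq3$. As far as we know, neither
the case of constant width nor the sharp general constant has been settled in any
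dimension $n\geq3$.

We show that both planar results hold in every dimension, with the same constants:
\begin{equation}\label{eq:main}
 \xi(K)=2w(K)\ \text{ for constant width},
 \qquad
 \xi(K)\geq\sqrt3\,w(K)\ \text{ in general}.
\end{equation}
The method has a parallel in spectral geometry. In his work on the Ovals problem, Suragan
\cite{Suragan2026a} cuts a loop at antipodal points, estimates projections on the
resulting arcs, and averages over the position of the cut. He controls the average
by H\"older's inequality and a convolution identity that expresses the closure of
the loop. (For the subsequent treatment of the full Ovals conjecture, see
\cite{Suragan2026b}.) We likewise combine closure with averaging, here for the unit tangent of a billiard
trajectory.

Both parts of \eqref{eq:main} come from Poincar\'e inequalities that make no
reference to billiards. Let $\T:=\R/\mathbb Z$. By a \emph{loop} we mean a bounded
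Borel function $T:\T\to\R^n$. Its $K$-variation is
\begin{equation}\label{eq:variation}
 V_K(T):=\sup\Bigl\{\sum_{i=1}^k h_K\bigl(T(s_{i-1})-T(s_i)\bigr):
 s_0\leq s_1\leq\cdots\leq s_k=s_0+1\Bigr\}.
\end{equation}
Write $B(y,r)$ for the closed ball with center $y$ and radius $r$. Extending the
terminology of \cite{BezdekBezdek2009}, we call $K$ \emph{fat} if for every unit
vector $u$ there is a point $y(u)$ such that
\begin{equation}\label{eq:fat}
 K\subset B\bigl(y(u),w(K)\bigr),
 \qquad
 h_K(u)=y(u)\cdot u+w(K).
\end{equation}
Bodies of constant width are fat, and so are the $n$-dimensional analogues of fat
disk-polygons (Lemma \ref{lem:fat-examples}). By Blaschke's rolling theorem
\cite[Section 3.2]{Schneider2014}, so is every $C^2$ body whose principal
curvatures are at least $1/w(K)$.

\begin{theorem}\label{thm:loop-main}
Let $K\subset\R^n$, $n\geq2$, be a convex body, and let $T$ be a loop satisfying
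the closure condition
\begin{equation}\label{eq:closure}
 \int_0^1T(s)\dd s=0.
\end{equation}
Then
\begin{equation}\label{eq:loop-general}
 V_K(T)\geq\sqrt3\,w(K)\,\|T\|_{L^2(\T)}.
\end{equation}
If $K$ is fat, then
\begin{equation}\label{eq:loop-fat}
 V_K(T)\geq2\,w(K)\,\|T\|_{L^2(\T)}.
\end{equation}
\end{theorem}

Taking for $T$ the unit tangent of a trajectory leads to \eqref{eq:main}.

\begin{corollary}\label{cor:billiard-main}
Let $K\subset\R^n$, $n\geq2$, be a convex body.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $K$ is fat, in particular if $K$ has constant width, then $\xi(K)=2w(K)$,
and every closed billiard trajectory of this length has period two.
\item In all cases $\xi(K)\geq\sqrt3\,w(K)$. Equality holds for the regular simplex
when $n$ is even, and for a sufficiently tall right prism over the regular
$(n-1)$-simplex when $n$ is odd.
\end{enumerate}
\end{corollary}

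Here is an outline of the argument. A loop in $\R^n$ need not have opposite
tangents, so we call two parameters antipodal when they differ by $\half$. The
closure condition gives the convolution identity
\[
 \int_0^{1/2}\int_0^1T(s)\cdot T(s+a)\dd s\dd a=0.
\]
We cut the loop at an antipodal pair $s$, $s+\half$ and at two further points. If
these are $s\pm a$, we bound $V_K(T)$ below by projecting onto the direction of the
alternating sum of the four values of $T$. If they form a second antipodal pair and
$K$ is fat, the Cauchy--Schwarz inequality bounds $V_K(T)$ below in terms of the sum
of the squares of the four increments. In both cases the convolution identity
evaluates the relevant average over $(s,a)$ exactly. The dimension and the number of
reflections play no role.

Our first application concerns covering by translates.

\begin{theorem}\label{thm:cover-main}
Let $K\subset\R^n$, $n\geq2$, be a convex body. Every closed rectifiable curve in
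$\R^n$ of length at most $\sqrt3\,w(K)$ lies in a translate of $K$. If $K$ is fat,
the same holds for every closed rectifiable curve of length at most $2w(K)$. Neither
constant can be increased.
\end{theorem}

Call a convex body a \emph{translation cover} if it contains a translate of every
closed curve of length at most $2$. Bezdek and Connelly identified the planar
translation covers of least perimeter \cite{BezdekConnelly1989}. In $\R^n$ the
perimeter is replaced by the mean width, the average of $h_K(u)+h_K(-u)$ over the
unit sphere.

\begin{corollary}\label{cor:mean-width}
The least mean width of a translation cover in $\R^n$ is $1$. The minimizers are
exactly the bodies of constant width $1$.
\end{corollary}

The results also have a symplectic reading. The Ekeland--Hofer--Zehnder capacity of
the Lagrangian product $K\times B(0,1)\subset\R^{2n}$ equals $\xi(K)$
\cite{ArtsteinOstrover2014,Rudolf2024}. Hence this capacity always lies between
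$\sqrt3\,w(K)$ and $2w(K)$, and it equals $2w(K)$ for every body of constant width.

Section \ref{sec:loops} contains the identities that follow from closure. In
Section \ref{sec:cuts} we estimate the $K$-variation for a fixed position of the
cuts. Theorem \ref{thm:loop-main} and Corollary \ref{cor:billiard-main} are proved
in Section \ref{sec:proof-main}, and Theorem \ref{thm:cover-main} and Corollary
\ref{cor:mean-width} in Section \ref{sec:cover}. The computation for the regular
simplex is given in Appendix \ref{sec:simplex}.

\section{Loops and the technical lemmas}\label{sec:loops}

In this section $T$ is a loop, regarded as a $1$-periodic function on $\R$, and
$\|T\|$ is its norm in $L^2(\T)$.

\begin{definition}\label{def:cuts}
For $s\in\R$ and $0\leq a\leq\half$, put
\begin{align*}
 Z(s)&:=T(s)-T(s+\half),\\
 Y(s,a)&:=T(s)-T(s+a)+T(s+\half)-T(s-a),\\
 Q(s,a)&:=|T(s)-T(s+a)|^2+|T(s+a)-T(s+\half)|^2\\
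 &\qquad+|T(s+\half)-T(s+a+\half)|^2+|T(s+a+\half)-T(s+1)|^2.
\end{align*}
The average of a function $F(s,a)$ over all positions of the cuts is
\[
 \langle F\rangle:=2\int_0^{1/2}\int_0^1F(s,a)\dd s\dd a.
\]
\end{definition}

The closure condition enters the proof of Theorem \ref{thm:loop-main} only through
the following lemma.

\begin{lemma}\label{lem:closure}
If $T$ satisfies \eqref{eq:closure}, then
\begin{equation}\label{eq:averages}
 \langle Q\rangle=8\|T\|^2
 \qquad\text{and}\qquad
 \bigl\langle|Y|^2+|Z|^2\bigr\rangle=6\|T\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
 C(a):=\int_0^1T(s)\cdot T(s+a)\dd s.
\]
This function is even and $1$-periodic, and $C(0)=\|T\|^2$. By Fubini's theorem and
\eqref{eq:closure},
\[
 \int_0^1C(a)\dd a=\Bigl|\int_0^1T(s)\dd s\Bigr|^2=0.
\]
Since $C(1-a)=C(a)$, it follows that
\begin{equation}\label{eq:convolution}
 \int_0^{1/2}C(a)\dd a=\int_0^{1/2}C(\half-a)\dd a=\int_0^{1/2}C(2a)\dd a=0.
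\end{equation}
Expanding the squares and using $C(\half+a)=C(\half-a)$, we find
\begin{align*}
 \int_0^1Q(s,a)\dd s&=8C(0)-4C(a)-4C(\half-a),\\
 \int_0^1|Y(s,a)|^2\dd s&=4C(0)+2C(\half)+2C(2a)-4C(a)-4C(\half-a),\\
 \int_0^1|Z(s)|^2\dd s&=2C(0)-2C(\half).
\end{align*}
The terms $C(\half)$ cancel when the last two lines are added. Averaging over $a$
and using \eqref{eq:convolution} gives \eqref{eq:averages}.
\end{proof}

The next lemma connects the $K$-variation with polygons in $K$. It is an elementary
form of the duality between positions and momenta that underlies
\cite{ArtsteinOstrover2014}.

\begin{lemma}\label{lem:step}
Let $p_1,\ldots,p_N\in\R^n$ and $q_1,\ldots,q_N\in K$, indexed modulo $N$, satisfy
\begin{equation}\label{eq:normal}
 h_K(p_{j-1}-p_j)=q_j\cdot(p_{j-1}-p_j)\qquad\text{for all }j.
\end{equation}
Let $m_1,\ldots,m_N\geq0$ have sum $1$, and let $T$ be the loop equal to $p_j$ on
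$[m_1+\cdots+m_{j-1},\,m_1+\cdots+m_j)$. Then
\[
 V_K(T)\leq\sum_{j=1}^Np_j\cdot(q_{j+1}-q_j).
\]
\end{lemma}

\begin{proof}
We have $T(s)=p_{J(s)}$ for a nondecreasing function $J:\R\to\mathbb Z$ with
$J(s+1)=J(s)+N$. For $s_0\leq\cdots\leq s_k=s_0+1$,
\[
 T(s_{i-1})-T(s_i)=\sum_{J(s_{i-1})<j\leq J(s_i)}(p_{j-1}-p_j).
\]
As $i$ runs from $1$ to $k$, every residue modulo $N$ occurs exactly once on the
right. The support function is subadditive, so \eqref{eq:normal} gives
\[
 V_K(T)\leq\sum_{j=1}^Nh_K(p_{j-1}-p_j)
 =\sum_{j=1}^Nq_j\cdot(p_{j-1}-p_j)
 =\sum_{j=1}^Np_j\cdot(q_{j+1}-q_j).\qedhere
\]
\end{proof}

\section{Antipodal cuts and the width bounds}\label{sec:cuts}

We begin with the estimate that is valid for every convex body.

\begin{proposition}\label{prop:projection}
For every loop $T$, every $s\in\R$ and every $a\in[0,\half]$,
\[
 V_K(T)\geq w(K)\,|Z(s)|
 \qquad\text{and}\qquad
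 V_K(T)\geq w(K)\,|Y(s,a)|.
\]
\end{proposition}

\begin{proof}
The projection of $K$ onto any line has length at least $w(K)$, that is,
\begin{equation}\label{eq:width}
 h_K(v)+h_K(-v)\geq w(K)|v|\qquad\text{for all }v\in\R^n.
\end{equation}
The partition $s,\ s+\half,\ s+1$ in \eqref{eq:variation} has increments $\pm Z(s)$,
which proves the first inequality. For the second, use the partition
\[
 s\leq s+a\leq s+\half\leq s+1-a\leq s+1,
\]
and let $v_i:=T(s_{i-1})-T(s_i)$, $i=1,\ldots,4$, be its increments. Then
$v_1+v_3=Y$ and $v_2+v_4=-Y$, where $Y=Y(s,a)$. By subadditivity and
\eqref{eq:width},
\[
 V_K(T)\geq\sum_{i=1}^4h_K(v_i)\geq h_K(Y)+h_K(-Y)\geq w(K)|Y|.\qedhere
\]
\end{proof}

For fat bodies we use the centers of the supporting balls. The variance identity
\eqref{eq:variance} below is the one familiar from the proof of Jung's theorem.

\begin{proposition}\label{prop:fat}
Let $K$ be fat, and let $v_1,\ldots,v_k\in\R^n$ have sum zero. Then
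\begin{equation}\label{eq:fat-polygon}
 \sum_{i=1}^kh_K(v_i)\geq w(K)\Bigl(\frac12\sum_{i=1}^k|v_i|^2\Bigr)^{1/2}.
\end{equation}
If equality holds and the $v_i$ are not all zero, then exactly two of them are
nonzero.
\end{proposition}

\begin{proof}
By scaling we may assume that $w(K)=1$. Vanishing vectors can be discarded, so we
assume that $a_i:=|v_i|>0$ for all $i$. Put
\[
 u_i:=\frac{v_i}{a_i},\qquad y_i:=y(u_i),\qquad W:=\sum_ia_i,
 \qquad \bar y:=\frac1W\sum_ia_iy_i,
\]
with $y(\cdot)$ as in \eqref{eq:fat}.

We first check that
\begin{equation}\label{eq:centers}
 |y_i-y_j|\leq1\qquad\text{for all }i,j.
\end{equation}
Suppose $y_i\neq y_j$, and let $e$ be the unit vector in the direction of $y_j-y_i$.
Since $K\subset B(y_i,1)\cap B(y_j,1)$,
\[
 1\leq h_K(e)+h_K(-e)\leq(y_i\cdot e+1)+(-y_j\cdot e+1)=2-|y_i-y_j|,
\]
which is \eqref{eq:centers}.

By \eqref{eq:fat} and $\sum_ia_iu_i=0$,
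\begin{equation}\label{eq:sum-support}
 \sum_ih_K(v_i)=W+\sum_ia_i(y_i-\bar y)\cdot u_i\geq W-\sum_ia_i|y_i-\bar y|.
\end{equation}
The Cauchy--Schwarz inequality and \eqref{eq:centers} give
\begin{equation}\label{eq:variance}
 \Bigl(\sum_ia_i|y_i-\bar y|\Bigr)^2
 \leq W\sum_ia_i|y_i-\bar y|^2
 =\sum_{i<j}a_ia_j|y_i-y_j|^2
 \leq\sum_{i<j}a_ia_j.
\end{equation}
Set
\[
 x:=\Bigl(\sum_{i<j}a_ia_j\Bigr)^{1/2},
 \qquad
 z:=\Bigl(\frac12\sum_ia_i^2\Bigr)^{1/2}.
\]
Then $W^2=2x^2+2z^2=(x+z)^2+(x-z)^2$, so $W\geq x+z$, with equality only if $x=z$.
Together with \eqref{eq:sum-support} and \eqref{eq:variance}, this yields
\[
 \sum_ih_K(v_i)\geq W-x\geq z,
\]
which is \eqref{eq:fat-polygon}.

If equality holds, then $x=z=W/2$, and hence $\sum_ia_i(W/2-a_i)=0$. Since the $v_i$
have sum zero, the triangle inequality gives $a_i\leq W/2$ for every $i$. Therefore
all $a_i$ equal $W/2$, and there are exactly two of them.
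\end{proof}

\begin{lemma}\label{lem:fat-examples}
The following convex bodies are fat:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every body of constant width;
\item every intersection $K=\bigcap_{y\in X}B(y,\rho)$, where $\rho>0$ and
$X\subset\R^n$ is a nonempty finite set of diameter at most $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w:=w(K)$. Fix a unit vector $u$ and a point $q\in K$ with $q\cdot u=h_K(u)$.

(i) The diameter of a convex body is its maximal width, so here it equals $w$.
Choose $q'\in K$ with $-q'\cdot u=h_K(-u)$. Then $K\subset B(q',w)$ and
$h_K(u)=q'\cdot u+w$, so \eqref{eq:fat} holds with $y(u)=q'$.

(ii) The centroid of $X$ lies in the interior of each of the balls. Hence $K$ is a
convex body, and its normal cone at $q$ is generated by the vectors $q-y$ with
$y\in X_q:=\{y\in X:|q-y|=\rho\}$. Write
\[
 \rho u=\sum_{y\in X_q}\lambda_y(q-y),\qquad\lambda_y\geq0.
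\]
Taking norms shows that $\sum_y\lambda_y\geq1$. For $x\in K$ and $y\in X_q$, the
inequality $|x-y|\leq\rho$ reads $|x-q|^2+2(x-q)\cdot(q-y)\leq0$. Summing with the
weights $\lambda_y$, we obtain $|x-q|^2+2\rho(x-q)\cdot u\leq0$, that is,
\[
 K\subset B(q-\rho u,\rho).
\]
The bound on the diameter of $X$ means that $X\subset K$. Thus $q-\rho u$ is within
distance $\rho$ of every point of $X$, and so it belongs to $K$. It follows that
$h_K(u)+h_K(-u)\geq\rho$. As $u$ was arbitrary, $w\geq\rho$. Consequently
$K\subset B(q-\rho u,\rho)\subset B(q-wu,w)$, and \eqref{eq:fat} holds with
$y(u)=q-wu$.
\end{proof}

\begin{remark}\label{rem:radius}
Corollary \ref{cor:billiard-main}(i) fails if the radius $w(K)$ in \eqref{eq:fat} is
replaced by a sufficiently large multiple of $w(K)$. Let $K_d$ be the intersection of
three unit disks centered at the vertices of an equilateral triangle of circumradius
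$d<1$. The midpoints of its three arcs form a closed billiard trajectory of length
$3\sqrt3(1-d)$. As $d\to1$, the body $(1-d)^{-1}K_d$ tends to an equilateral
triangle of width $3$, so $\xi(K_d)<2w(K_d)$ for $d$ close to $1$. We do not
determine the largest admissible multiple.
\end{remark}

\section{Proofs of Theorem \ref{thm:loop-main} and Corollary \ref{cor:billiard-main}}
\label{sec:proof-main}

It remains to average the estimates of Section \ref{sec:cuts}. We write $w:=w(K)$.

\begin{proof}[Proof of Theorem \ref{thm:loop-main}]
By Proposition \ref{prop:projection}, $V_K(T)\geq0$ and
\[
 2V_K(T)^2\geq w^2\bigl(|Y(s,a)|^2+|Z(s)|^2\bigr)
\]
for all $s\in\R$ and $a\in[0,\half]$. Averaging and applying Lemma \ref{lem:closure}
gives $2V_K(T)^2\geq6w^2\|T\|^2$, which is \eqref{eq:loop-general}.

Now let $K$ be fat, and let $v_1,\ldots,v_4$ be the increments of $T$ for the
partition
\[
 s\leq s+a\leq s+\half\leq s+a+\half\leq s+1.
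\]
Their sum is zero and $\sum_i|v_i|^2=Q(s,a)$. By Proposition \ref{prop:fat},
\begin{equation}\label{eq:chain}
 V_K(T)\geq\sum_{i=1}^4h_K(v_i)\geq w\bigl(\half Q(s,a)\bigr)^{1/2}.
\end{equation}
Squaring and averaging gives $V_K(T)^2\geq4w^2\|T\|^2$, which is
\eqref{eq:loop-fat}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:billiard-main}]
We first recall why \eqref{eq:upper} holds. By \eqref{eq:width}, the difference body
$K-K$ contains $B(0,w)$. Let $u$ be a unit vector with $h_K(u)+h_K(-u)=w$, and write
$wu=q_2-q_1$ with $q_1,q_2\in K$. Taking the scalar product with $u$ forces
$q_2\cdot u=h_K(u)$ and $-q_1\cdot u=h_K(-u)$. Thus $q_1,q_2$ is a closed billiard
trajectory of length $2w$.

Now let $q_1,\ldots,q_N$ be any closed billiard trajectory, and let $L$ be its
length. By \eqref{eq:reflection}, Lemma \ref{lem:step} applies with
\[
 p_j:=T_j,\qquad m_j:=\frac{|q_{j+1}-q_j|}{L}>0.
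\]
The resulting loop $T$ is the unit tangent of the trajectory. It satisfies
\[
 \|T\|=1,\qquad
 \int_0^1T(s)\dd s=\frac1L\sum_{j=1}^N(q_{j+1}-q_j)=0,
 \qquad V_K(T)\leq L.
\]
Theorem \ref{thm:loop-main} gives $L\geq\sqrt3\,w$, and $L\geq2w$ if $K$ is fat.
Bodies of constant width are fat by Lemma \ref{lem:fat-examples}.

Suppose that $K$ is fat and $L=2w$. Then \eqref{eq:chain} shows that $Q\leq8$
everywhere, while $\langle Q\rangle=8$. Hence, for almost every
$(s,a)\in\T\times(0,\half)$, we have $Q(s,a)=8$ and equality throughout
\eqref{eq:chain}. For such $(s,a)$, Proposition \ref{prop:fat} shows that exactly two
of the increments are nonzero. They are opposite, so each has length $2$. In
particular $|T(s)-T(s+a)|\in\{0,2\}$, which for unit vectors means
$T(s+a)=\pm T(s)$. Almost every pair of points of $\T$ has the form $\{s,s+a\}$ with
$0<a<\half$, and all $m_j$ are positive. Therefore $T_i=\pm T_j$ for all $i,j$.

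It now follows from \eqref{eq:reflection} that $T_{j-1}=T_{j+1}=-T_j$, and that
\[
 |q_{j+1}-q_j|=q_{j+1}\cdot T_j-q_j\cdot T_j=h_K(T_j)+h_K(-T_j)\geq w
\]
for every $j$. Since $L=2w$, we conclude that $N=2$. This proves (i).

For even $n$, Lemma \ref{lem:simplex} shows that the regular simplex has
$\xi\leq\sqrt3\,w$, so equality holds in (ii). For odd $n\geq3$, let
$\Delta\subset\R^{n-1}$ be a regular simplex and let $K:=\Delta\times[0,H]$ with
$H\geq w(\Delta)$. The width of $K$ in a unit direction $(v,t)\in\R^{n-1}\times\R$ is
at least $w(\Delta)|v|+H|t|\geq w(\Delta)$, so $w(K)=w(\Delta)$. A closed billiard
trajectory in $\Delta$, placed at height $H/2$, is also one in $K$. Hence
$\xi(K)\leq\sqrt3\,w(K)$, and equality holds again.
\end{proof}

\begin{remark}\label{rem:geodesic}
The same bounds hold for closed geodesics on the boundary of a $C^2$ convex body. Let
$\gamma:\T\to\partial K$ be such a geodesic, with constant speed $L>0$, and put
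$T:=\gamma'/L$. Then $-T'$ is a nonnegative multiple of the outer unit normal, so
\[
 V_K(T)\leq\int_0^1h_K(-T')\dd s=-\int_0^1\gamma\cdot T'\dd s=L.
\]
Theorem \ref{thm:loop-main} gives $L\geq\sqrt3\,w(K)$ in every dimension, and
$L\geq2w(K)$ if $K$ is fat.
\end{remark}

\section{Proofs of Theorem \ref{thm:cover-main} and Corollary \ref{cor:mean-width}}
\label{sec:cover}

Theorem \ref{thm:cover-main} can be deduced from Corollary \ref{cor:billiard-main}
through the description of $\xi(K)$ in \cite{BezdekBezdek2009}. We give a direct
proof from Theorem \ref{thm:loop-main}, based on the following standard fact.

\begin{lemma}\label{lem:contact}
Let $M$ be a convex body, and let $A\subset M$ be a nonempty compact set with no
translate in the interior of $M$. Then there are $N\geq2$ points $x_j\in A$, unit
vectors $u_j$ and numbers $a_j>0$ such that
\[
 x_j\cdot u_j=h_M(u_j)\quad\text{for }j=1,\ldots,N,
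 \qquad
 \sum_{j=1}^Na_ju_j=0.
\]
\end{lemma}

\begin{proof}
Let $h_A(u):=\max_{x\in A}x\cdot u$, and let $U$ be the compact set of unit vectors
at which $h_A=h_M$. It suffices to show that $0$ lies in the convex hull of $U$. If
it does not, there is a vector $e$ with $e\cdot u<0$ for all $u\in U$. On the compact
set $\{u:|u|=1,\ e\cdot u\geq0\}$, the function $h_M-h_A$ then has a positive
minimum. Hence, for small $\varepsilon>0$, we have
$h_A(u)+\varepsilon e\cdot u<h_M(u)$ for all unit vectors $u$. This places
$A+\varepsilon e$ in the interior of $M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover-main}]
Put $c:=2$ if $K$ is fat and $c:=\sqrt3$ otherwise. Let $\gamma$ be a closed curve of
length $\ell$ that lies in no translate of $K$. We show that $\ell>c\,w(K)$.

By convexity and compactness, the numbers $\lambda\geq0$ for which a translate of
$\lambda\gamma$ lies in $K$ form an interval $[0,\lambda_0]$, with $0<\lambda_0<1$.
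Let $\gamma_0\subset K$ be a translate of $\lambda_0\gamma$. By the maximality of
$\lambda_0$, no translate of $\gamma_0$ lies in the interior of $K$. Lemma
\ref{lem:contact} provides points $q_1,\ldots,q_N$ on $\gamma_0$ and nonzero vectors
$v_1,\ldots,v_N$ with
\[
 h_K(v_j)=q_j\cdot v_j,\qquad\sum_{j=1}^Nv_j=0.
\]
We number the points in the order in which $\gamma_0$ visits them. Then
\begin{equation}\label{eq:inscribed}
 \sum_{j=1}^N|q_{j+1}-q_j|\leq\lambda_0\ell.
\end{equation}

Since the $v_j$ have sum zero, there are points $p_j$, indexed modulo $N$, with
$p_{j-1}-p_j=v_j$. We translate them so that the smallest ball containing them is
$B(0,R)$. Here $R>0$, because $v_1\neq0$. Apply Lemma \ref{lem:contact} once more, to
the set $\{p_1,\ldots,p_N\}$ in this ball. It gives weights $m_j\geq0$ with sum $1$
such that
\[
 \sum_{j=1}^Nm_jp_j=0,
 \qquad
 |p_j|=R\ \text{ whenever }m_j>0.
\]
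The loop $T$ of Lemma \ref{lem:step} therefore satisfies \eqref{eq:closure} and
$\|T\|=R$. By Theorem \ref{thm:loop-main}, Lemma \ref{lem:step} and
\eqref{eq:inscribed},
\[
 c\,w(K)R\leq V_K(T)\leq\sum_{j=1}^Np_j\cdot(q_{j+1}-q_j)\leq R\lambda_0\ell<R\ell,
\]
as claimed.

To see that the constants are optimal, let $q_1,\ldots,q_N$ be a closed billiard
trajectory of length $L$. If $\lambda q_j+x\in K$ for all $j$, then by
\eqref{eq:reflection},
\[
 \lambda L=\sum_{j=1}^N(\lambda q_j+x)\cdot(T_{j-1}-T_j)
 \leq\sum_{j=1}^Nh_K(T_{j-1}-T_j)=L.
\]
Thus a trajectory dilated by a factor $\lambda>1$ lies in no translate of $K$. The
optimality of $2$ now follows from \eqref{eq:upper}, and that of $\sqrt3$ from the
examples in Corollary \ref{cor:billiard-main}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mean-width}]
A unit segment traversed twice is a closed curve of length $2$. Hence a translation
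cover $K$ satisfies $h_K(u)+h_K(-u)\geq1$ for every unit vector $u$. Its mean width
is therefore at least $1$, and by continuity equality forces constant width $1$.
Conversely, every body of constant width $1$ is a translation cover, by Lemma
\ref{lem:fat-examples} and Theorem \ref{thm:cover-main}.
\end{proof}

\appendix

\section{The regular simplex}\label{sec:simplex}

The periodic orbit used below was found by B\'edaride and Rao
\cite{BedarideRao2014}. We verify its properties and compare its length with the
width.

\begin{lemma}\label{lem:simplex}
Let $n\geq2$ be even. The regular $n$-simplex $\Delta$ has a closed billiard
trajectory of period $n+1$ and length $\sqrt3\,w(\Delta)$.
\end{lemma}

\begin{proof}
Put $N:=n+1$, let $e_1,\ldots,e_N$ be the standard basis of $\R^N$, and let
$\mathbf 1:=e_1+\cdots+e_N$. We realize $\Delta$ as the convex hull of the $e_i$ in
the hyperplane $x\cdot\mathbf 1=1$.

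The width of $\Delta$ in a unit direction $u\perp\mathbf 1$ is
$d=\max_iu_i-\min_iu_i$. Writing $\bar x$ for the mean of the coordinates of $x$, the
convex function $\sum_i(x_i-\bar x)^2$ attains its maximum over $[0,d]^N$ at a vertex
of the cube. Since $N$ is odd, this gives
\[
 1=|u|^2\leq d^2\max_{k\in\{0,\ldots,N\}}\frac{k(N-k)}{N}=d^2\,\frac{N^2-1}{4N}.
\]
Equality holds when the coordinates of $u$ take two values, with multiplicities
$(N\pm1)/2$. Therefore
\begin{equation}\label{eq:simplex-width}
 w(\Delta)^2=\frac{4N}{N^2-1}.
\end{equation}

With all indices modulo $N$, define
\[
 q_j:=b\sum_{k=1}^Nk(N-k)\,e_{j+k},
 \qquad b:=\frac6{N(N^2-1)}.
\]
The coordinates of $q_j$ have sum $1$, and all are positive except the $j$-th, which
vanishes. So $q_j$ lies in the relative interior of the facet $\{x_j=0\}$.
Subtracting, we get
\[
 q_{j+1}-q_j=b\sum_{k=1}^N(2k-N-1)\,e_{j+k},
 \qquad
 |q_{j+1}-q_j|^2=b^2\,\frac{N(N^2-1)}3=2b,
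\]
and
\[
 (q_j-q_{j-1})-(q_{j+1}-q_j)=2b\,(\mathbf 1-Ne_j).
\]
The last vector is an outer normal of the facet $\{x_j=0\}$. All edges have the same
length, so \eqref{eq:reflection} holds. By \eqref{eq:simplex-width}, the length $L$
of this trajectory satisfies
\[
 L^2=2bN^2=\frac{12N}{N^2-1}=3\,w(\Delta)^2.\qedhere
\]
\end{proof}

\end{document}
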